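\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mL}{\mathcal{L}}

\title{\textbf{Duality of Regular Weights from a Single Matrix Identity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ravagnani proved that a regular support on a finite abelian group induces
mutually compatible weights on the group and on its character group, and
expressed the Krawtchouk coefficients through the invariants of the support
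lattice. We give a shorter proof of the full theorem. One double count yields a
matrix identity in which the lattice enters through two unitriangular matrices.
The two halves of the theorem are the two ways of solving this identity. The
duality theory of supports, on which the original proof rests, is not needed,
and the M\"obius function serves only to write down the inverses of the two
matrices.
\end{abstract}

\section*{Introduction and motivation}

MacWilliams identities recover the weight distribution of the dual of a code
from that of the code \cite{mw}. For subgroups of a finite abelian group $G$,
they hold whenever the weights chosen on $G$ and on the character group
$\hat{G}$ are compatible, and their coefficients are character sums known as
Krawtchouk coefficients \cite{gl,ze}. The main result of Ravagnani's paper
\cite[Theorem 29]{rav} supplies a class of weights that are compatible in both
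directions, with closed formulas for both families of coefficients. These
weights come from regular supports, and include the Hamming and the rank weight.

The proof in \cite{rav} has two stages. The first is a duality theory: the dual
lattice is regular, the dual support satisfies the five axioms of a regular
support, the invariants of both are computed, and dualizing twice returns the
original support. In the second stage a character is summed over the elements
with a given support by M\"obius inversion, and the results are regrouped by
rank. This gives half of the theorem, and the first stage carries it over to the
other half. We know of no other proof in this generality. Formulas for the sums
over a single support, again in terms of the M\"obius function, were obtained
for lattices of normal subgroups by Aliniaeifard \cite{ali} (see also \cite{at}),
and for lattices of submodules by Xu, Kan and Han \cite[Proposition 3.1]{xkh}.

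In this note we use neither the duality theory nor sums over a single support.
We prove instead that
\[
FPA=QB\Gamma,
\]
where $F$ is the character table of $G$, the $0/1$ matrices $P$ and $Q$ record
the two weights, $A$ and $B$ are unitriangular, and $\Gamma$ is diagonal.
Solving for $FP$ gives compatibility in one direction, and solving for $F^{-1}Q$
gives it in the other.

The tools are classical. The double count is the one behind the binomial-moment
form of the MacWilliams identities, applied here to a character instead of a
code. See \cite{mw} for the Hamming metric, \cite[Theorem 31]{rank} and
\cite[Section 2]{gkr} for the rank metric, and \cite[Theorem 5.6]{bgr} for the
sum-rank metric. The same count is used for extremal codes in
\cite[Section 7]{rav}. Finding the eigenvalues of an association scheme through
triangular changes of basis is an idea of Delsarte \cite{del}, and
Lemma~\ref{inv} below is a form of the inverse relation between Whitney numbers
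of the two kinds \cite{dow}. Our contribution is the observation that these
ideas give the whole theorem directly from the axioms.

Section \ref{sec1} recalls the two facts on characters that we use. The matrices
$A$ and $B$ are introduced in Section \ref{sec2}, and the identity is proved in
Section \ref{sec3}. In Section \ref{sec4} we deduce the theorem and the
MacWilliams identities. The definitions are those of \cite{rav}, but no result
of that paper is assumed.

\section{Groups, Characters, and Compatible Pairs}\label{sec1}

Throughout, $(G,+)$ is a finite abelian group and $\hat{G}$ is the group of
homomorphisms $G\to\C\setminus\{0\}$. We write $[\mathcal{E}]$ for $1$ if the
statement $\mathcal{E}$ is true, and for $0$ otherwise. A \textbf{code} is a
subgroup $\mC\subseteq G$, and its \textbf{dual} $\mC^*$ consists of the
characters that are trivial on $\mC$. The \textbf{character table} is the square
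matrix $F$ with entries $F_{\chi,g}:=\chi(g)$. We need only the standard
orthogonality relations: for every code $\mC$ and every $\chi\in\hat{G}$,
\begin{equation}\label{orth}
\sum_{g\in\mC}\chi(g)=|\mC|\,[\chi\in\mC^*],
\qquad\text{and}\qquad
F^{-1}=\frac{1}{|G|}\,\overline{F}^{\top}.
\end{equation}

\begin{definition}
Let $\omega$ and $\tau$ be \textbf{weights} on $G$ and $\hat{G}$ respectively,
that is, functions with values in finite sets. Consider the sums
\[
\sum_{g\,:\,\omega(g)=j}\chi(g)
\qquad\text{and}\qquad
\sum_{\chi\,:\,\tau(\chi)=j}\chi(g).
\]
The pair $(\tau,\omega)$ is \textbf{compatible} if the first sum is determined
by $i=\tau(\chi)$ and $j\in\omega(G)$. Its value is then the \textbf{Krawtchouk
coefficient} $K(\tau,\omega)(i,j)$. Likewise, $(\omega,\tau)$ is
\textbf{compatible} if the second sum is determined by $i=\omega(g)$ and
$j\in\tau(\hat{G})$, and its value is then $K(\omega,\tau)(i,j)$.
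\end{definition}

\section{Regular Lattices and Triangular Matrices}\label{sec2}

Let $\mL=(L,\le,\wedge,\vee)$ be a finite graded lattice of rank $r$, with rank
function $\rho$ and least element $0_\mL$. Its M\"obius function $\mu_\mL$ is
the inverse of the matrix $([S\le T])_{S,T\in L}$. In other words, for all
$U,V\in L$,
\begin{equation}\label{mob}
\sum_{U\le S\le V}\mu_\mL(S,V)\ =\ \sum_{U\le S\le V}\mu_\mL(U,S)\ =\ [U=V].
\end{equation}

\begin{definition}\label{reglat}
The lattice $\mL$ is \textbf{regular} if there are numbers $\mu_\le(s,t)$,
$\mu_\ge(s,t)$ and $\mu_\mL(s,t)$, for $0\le s,t\le r$, such that:
\begin{enumerate}[label=(\alph*)]
\item\label{la} every element of rank $t$ has exactly $\mu_\le(s,t)$ elements of
rank $s$ weakly below it, and exactly $\mu_\ge(s,t)$ elements of rank $s$ weakly
above it;
\item\label{lb} $\mu_\mL(S,T)=\mu_\mL(\rho(S),\rho(T))$ whenever $S\le T$.
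\end{enumerate}
By convention, $\mu_\mL(s,t)=0$ when $s>t$.
\end{definition}

\begin{notation}
For a regular lattice, let $A$ and $B$ be the matrices with entries
\[
A_{t,s}:=\mu_\ge(s,t),\qquad B_{t,s}:=\mu_\le(s,t)\qquad (0\le t,s\le r).
\]
\end{notation}

Both are triangular integer matrices with ones on the diagonal, so both have
integer inverses. These can be written down as follows.

\begin{lemma}\label{inv}
We have $(A^{-1})_{s,t}=\mu_\mL(s,t)\,\mu_\ge(t,s)$ and
$(B^{-1})_{s,t}=\mu_\mL(t,s)\,\mu_\le(t,s)$.
\end{lemma}

\begin{proof}
Given $0\le u,t\le r$, fix $U\in L$ of rank $u$. By \eqref{mob},
\begin{align*}
\sum_{s=0}^r A_{u,s}\,\mu_\mL(s,t)\,\mu_\ge(t,s)
 &=\sum_{\rho(T)=t}\ \sum_{U\le S\le T}\mu_\mL(S,T)=[u=t],\\
\sum_{s=0}^r B_{u,s}\,\mu_\mL(t,s)\,\mu_\le(t,s)
 &=\sum_{\rho(T)=t}\ \sum_{T\le S\le U}\mu_\mL(T,S)=[u=t],
\end{align*}
where the first equality in each line sorts the pairs $(S,T)$ by $s=\rho(S)$.
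\end{proof}

\section{Regular Supports and the Character Table}\label{sec3}

This section contains the identity on which the proof rests. We first recall the
objects involved.

\begin{definition}\label{regsupp}
Let $\mL$ be a regular lattice and $\sigma:G\to L$ a map. For $S\in L$ put
$G_\sigma(S):=\{g\in G:\sigma(g)\le S\}$. The map $\sigma$ is a \textbf{regular
support} if, for all $g,h\in G$ and $S,T\in L$:
\begin{enumerate}[label=(\Alph*)]
\item\label{sA} $\sigma(g)=0_\mL$ exactly when $g=0$;
\item\label{sB} $\sigma(-g)=\sigma(g)$;
\item\label{sC} $\sigma(g+h)\le\sigma(g)\vee\sigma(h)$;
\item\label{sD} $G_\sigma(S\vee T)=G_\sigma(S)+G_\sigma(T)$;
\item\label{sE} $|G_\sigma(S)|=\gamma_\sigma(\rho(S))$, for a function
$\gamma_\sigma$ on $\{0,\dots,r\}$.
\end{enumerate}
By \ref{sA}--\ref{sC}, each $G_\sigma(S)$ is a code. The \textbf{dual support}
of $\chi\in\hat{G}$ is
\[
\sigma^*(\chi):=\bigvee\{S\in L:\chi\in G_\sigma(S)^*\},
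\]
where the set on the right contains $0_\mL$ by \ref{sA}. The \textbf{induced
weights} on $G$ and $\hat{G}$ are
\[
\omega_\sigma(g):=\rho(\sigma(g)),\qquad
\omega_{\sigma^*}(\chi):=r-\rho(\sigma^*(\chi)).
\]
\end{definition}

\begin{notation}
For a regular support $\sigma$, let
$\Gamma:=\operatorname{diag}(\gamma_\sigma(0),\dots,\gamma_\sigma(r))$, and let
$P$ and $Q$ be the matrices with entries
\[
P_{g,t}:=[\rho(\sigma(g))=t],\qquad Q_{\chi,t}:=[\rho(\sigma^*(\chi))=t]
\qquad (g\in G,\ \chi\in\hat{G},\ 0\le t\le r).
\]
Thus, for any matrix $X$ with rows $0,\dots,r$, row $g$ of $PX$ is row
$\omega_\sigma(g)$ of $X$, and row $\chi$ of $QX$ is row
$r-\omega_{\sigma^*}(\chi)$ of $X$.
\end{notation}

\begin{lemma}\label{key}
For every regular support, $FPA=QB\Gamma$.
\end{lemma}

\begin{proof}
A character $\chi$ is trivial on $G_\sigma(S)$ if and only if
$S\le\sigma^*(\chi)$. Indeed, ``only if'' holds by the definition of $\sigma^*$.
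Conversely, by \ref{sD} the group $G_\sigma(\sigma^*(\chi))$ is a sum of
subgroups on which $\chi$ is trivial, and it contains $G_\sigma(S)$ whenever
$S\le\sigma^*(\chi)$.

Now $(PA)_{g,s}$ counts the $S$ of rank $s$ with $g\in G_\sigma(S)$, and
$(QB)_{\chi,s}$ counts the $S$ of rank $s$ with $S\le\sigma^*(\chi)$. Hence, by
\eqref{orth} and \ref{sE},
\[
(FPA)_{\chi,s}
=\sum_{\rho(S)=s}\ \sum_{g\in G_\sigma(S)}\chi(g)
=\sum_{\rho(S)=s}\gamma_\sigma(s)\,[S\le\sigma^*(\chi)]
=(QB\Gamma)_{\chi,s}.\qedhere
\]
\end{proof}

\section{Compatible Weights and MacWilliams Identities}\label{sec4}

Ravagnani's theorem follows by solving the identity of Lemma \ref{key} in two
ways.

\begin{theorem}[{\cite[Theorem 29]{rav}}]\label{main}
Let $\sigma$ be a regular support on $G$ with values in a regular lattice $\mL$
of rank $r$. Then both $(\omega_{\sigma^*},\omega_\sigma)$ and
$(\omega_\sigma,\omega_{\sigma^*})$ are compatible, and their Krawtchouk
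coefficients are the following integers.
\begin{enumerate}
\item For $i\in\omega_{\sigma^*}(\hat{G})$ and $j\in\omega_\sigma(G)$,
\[
K(\omega_{\sigma^*},\omega_\sigma)(i,j)
=\sum_{s=0}^r\gamma_\sigma(s)\,\mu_\mL(s,j)\,\mu_\le(s,r-i)\,\mu_\ge(j,s).
\]
\item For $i\in\omega_\sigma(G)$ and $j\in\omega_{\sigma^*}(\hat{G})$,
\[
K(\omega_\sigma,\omega_{\sigma^*})(i,j)
=\sum_{s=0}^r\frac{|G|}{\gamma_\sigma(r-s)}\,\mu_\mL(r-j,r-s)\,
\mu_\ge(r-s,i)\,\mu_\le(r-j,r-s).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $M:=B\Gamma A^{-1}$. Lemma \ref{key} reads $FP=QM$, or equivalently
$F^{-1}Q=PM^{-1}$. In the latter equation substitute \eqref{orth} and take
complex conjugates. Since $P$, $Q$ and $M$ are real, we arrive at
\begin{equation}\label{two}
FP=QM,\qquad F^{\top}Q=|G|\,PM^{-1}.
\end{equation}
The $(\chi,j)$ entry of the first equation and the $(g,r-j)$ entry of the second
are
\[
\sum_{g\,:\,\omega_\sigma(g)=j}\chi(g)=M_{r-\omega_{\sigma^*}(\chi),\,j},
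\qquad
\sum_{\chi\,:\,\omega_{\sigma^*}(\chi)=j}\chi(g)
=|G|\,(M^{-1})_{\omega_\sigma(g),\,r-j}.
\]
So both pairs are compatible. The coefficients are integers, because $A^{\pm1}$
and $B^{\pm1}$ are integer matrices and each $\gamma_\sigma(s)$ divides $|G|$.
Finally, inserting Lemma \ref{inv} into
\[
M_{r-i,j}=\sum_{s=0}^r B_{r-i,s}\,\gamma_\sigma(s)\,(A^{-1})_{s,j},
\qquad
(M^{-1})_{i,r-j}=\sum_{s=0}^r
\frac{A_{i,r-s}\,(B^{-1})_{r-s,r-j}}{\gamma_\sigma(r-s)}
\]
gives the two formulas.
\end{proof}

\begin{remark}
The weights need not attain every value in $\{0,\dots,r\}$: the matrices $P$ and
$Q$ may have zero columns, as they are never cancelled. Note also that Lemma
\ref{inv} enters only in the last sentence of the proof. Mutual compatibility,
integrality and \eqref{two} therefore require neither the M\"obius function nor
property \ref{lb} of Definition \ref{reglat}.
\end{remark}

The MacWilliams identities and their invertibility can also be read off from
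\eqref{two}. For a code $\mC$, let $W_i(\mC)$ be the number of $g\in\mC$ with
$\omega_\sigma(g)=i$, and let $W_j(\mC^*)$ be the number of $\chi\in\mC^*$ with
$\omega_{\sigma^*}(\chi)=j$.

\begin{corollary}
For every code $\mC\subseteq G$,
\[
\bigl(W_r(\mC^*),\dots,W_0(\mC^*)\bigr)
=\frac{|G|}{|\mC|}\,\bigl(W_0(\mC),\dots,W_r(\mC)\bigr)\,A\Gamma^{-1}B^{-1}.
\]
In particular, each of the two distributions determines the other.
\end{corollary}

\begin{proof}
Let $x$ and $y$ be the indicator row vectors of $\mC$ and $\mC^*$. Then
$xF^\top=|\mC|\,y$ by \eqref{orth}. Multiplying the second equation of
\eqref{two} on the left by $x$ gives $|\mC|\,yQ=|G|\,xPM^{-1}$, which is the
claim.
\end{proof}

We close by displaying the factorization in a small case.

\begin{example}
Let $\mL$ be a chain of subgroups $\{0\}\subsetneq H\subsetneq G$ with $|H|=q$,
and let $\sigma(g)$ be the smallest member of the chain that contains $g$. Then
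\[
M=
\begin{bmatrix}1&0&0\\1&1&0\\1&1&1\end{bmatrix}
\begin{bmatrix}1&0&0\\0&q&0\\0&0&|G|\end{bmatrix}
\begin{bmatrix}1&-1&0\\0&1&-1\\0&0&1\end{bmatrix}
=
\begin{bmatrix}1&-1&0\\1&q-1&-q\\1&q-1&|G|-q\end{bmatrix}.
\]
With its rows reversed, this is the Krawtchouk matrix found in
\cite[Section 6]{rav} for the homogeneous weight on a local Frobenius ring with
socle $H$.
\end{example}

\end{document}
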